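\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\hM}{\widehat M}
\newcommand{\hL}{\widehat L}
\newcommand{\hcF}{\widehat{\mathcal F}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\tr}{\pitchfork}
\newcommand{\eps}{\varepsilon}

\title{Time reversal and physical measures\\ for transversally conformal foliations}
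\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez and Yang proved a dichotomy for transversally conformal foliations of closed manifolds with negatively curved leaves. In the absence of a transverse invariant measure, the foliated geodesic flow has finitely many physical measures, one in each minimal set; they are transversally contracting and describe almost every orbit. We give a short proof which uses neither entropy nor Pesin theory. Contraction is deduced from the reversibility of the flow, by means of a differential inequality and the Cauchy--Schwarz inequality.
\end{abstract}

\section*{Introduction}

When a foliation preserves no transverse measure, one expects its holonomy to contract along typical paths in the leaves. This note is about the case where the paths are geodesics.

Let $\F$ be a $C^\infty$ foliation of a closed Riemannian manifold $M$, with codimension $q\geq1$ and leaves of dimension $p\geq 2$. We may assume that $M$ is connected. There are two standing hypotheses:
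\begin{enumerate}
\item the metrics induced on the leaves have \emph{negative sectional curvature};
\item $\F$ is \emph{transversally conformal}: for some metric on the normal bundle, the derivatives of the holonomy maps are similarities.
\end{enumerate}
The unit vectors tangent to $\F$ form a closed manifold $\hM$. It carries a foliation $\hcF$ with leaves $\hL=T^1L$, where $L$ runs over the leaves of $\F$. The geodesic flows of the leaves fit together into a smooth flow $G_t$ on $\hM$, the \emph{foliated geodesic flow}.

\paragraph{The dichotomy --} The \emph{basin} $\B(\mu)$ of an invariant probability measure $\mu$ is the set of those $v$ for which $\frac1t\int_0^t\delta_{G_sv}\,ds$ converges weakly$^*$ to $\mu$ as $t\to+\infty$. One calls $\mu$ \emph{physical}, or \emph{SRB}, if $\B(\mu)$ has positive Lebesgue measure. Our purpose is to give a simpler proof of the main theorem of \cite{AY}.

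\begin{maintheorem}[Alvarez--Yang]\label{main}
Under the hypotheses above, exactly one of the following holds.
\begin{itemize}
\item $\F$ has a transverse holonomy-invariant measure.
\item $\hcF$, and hence $\F$, has finitely many minimal sets. Each minimal set of $\hcF$ carries exactly one SRB measure of $G_t$, and there are no other SRB measures. These measures are ergodic and have negative transverse Lyapunov exponent. The union of their basins has full Liouville measure in every leaf of $\hcF$, and full Lebesgue measure in $\hM$.
\end{itemize}
\end{maintheorem}

Here the \emph{transverse Lyapunov exponent} $\lambda^\tr(\mu)$ of an ergodic measure is the exponential growth rate of the linear holonomy along $\mu$-almost every orbit.

The model for this statement is the theorem of Deroin and Kleptsyn on leafwise Brownian motion \cite{DK}, itself related to Baxendale's theorem on random diffeomorphisms \cite{Bax}; see \cite{Led} for a recent survey of this circle of ideas. Bonatti, G\'omez-Mont and Mart\'inez \cite{BGM} deduced the case of constant curvature from \cite{DK}. In variable curvature, the only earlier proof known to us is that of \cite{AY}. It obtains negative exponents from Katok's formula for entropy, Ruelle's inequality, the Ledrappier--Young theorem \cite{LY} and Alvarez's theorem on Gibbs $su$-states \cite{Al}. It then studies the basins using Pesin's stable manifolds, their absolute continuity, and the theory of mostly contracting systems \cite{BV,BGM}.

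None of these results is assumed here. Besides Birkhoff's theorem, ergodic decomposition and the Hahn--Banach theorem, we only use the classical hyperbolic theory of the geodesic flow \emph{inside the leaves}, recalled in \S\ref{hyp}.

\paragraph{Contraction from reversibility --} If there is no transverse invariant measure, then the limits of forward averages of smooth measures are separated from the limits of backward averages by a function $\phi$ with $\phi(-v)=-\phi(v)$. A differential inequality shows that a small exponential moment of the Birkhoff integrals of $\phi$ decays exponentially. By time reversal, so does the mean of the square root of the Jacobian of $G_t$. This holds uniformly over a large class of reference measures, which includes the volume weighted by $(r+\text{distance to }K)^{-q}$ for any minimal set $K$. Letting $r\to0$ yields a contracting measure on $K$. A covering argument then spreads its basin to nearby leaves.

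Several ingredients have precedents. Finding one contracting measure in each minimal set, and then passing to nearby leaves, is the strategy of \cite{DK}, where volume estimates near a minimal set also appear. Lemma \ref{disjoint} is a special case of \cite[Theorem A]{Al}, and our short proof relies on the same product structure. The averaging in \S\ref{reg} is that of Pesin and Sinai \cite{PS}, and large deviations from Gibbs $u$-states are well known \cite{BDV,Dol}. Identity \eqref{reversal} is the symmetry behind the fluctuation theorems of \cite{ES,GC}. For $L^2$ estimates in random dynamics without invariant measure, see \cite{Vir,GKM}. The divergent weights imitate the Patterson--Sullivan construction \cite{Pat,Sul}. Section \ref{basins} adapts standard shadowing and distortion arguments. What we believe to be new is the route to contraction in \S\ref{proofB} and \S\ref{proofprop}.

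\paragraph{Plan of the paper --} Section \ref{prelim} fixes notation and collects elementary estimates. In Section \ref{contraction} we construct a contracting measure in every minimal set. In Section \ref{basins} we study the basins and prove Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{The transverse cocycle}

\paragraph{The flip --} The foliation $\hcF$ is the pullback of $\F$ by the projection $\hM\to M$, whose fibers are connected. This projection therefore matches the saturated sets, the minimal sets and the transverse invariant measures of the two foliations. The \emph{flip} $\iota(v)=-v$ preserves each leaf $\hL$ and its Liouville measure $\ell$, and $\iota G_t=G_{-t}\iota$.

\paragraph{An adapted metric --} Null sets and exponents do not depend on the metric of $\hM$. We choose a smooth $\iota$-invariant one which restricts to the Sasaki metric on the leaves and makes the holonomy conformal on $T\hM/T\hcF$. Let $d$ be its distance and $m$ its volume. The generator $X$ of the flow has norm $1$.

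The map induced by $D_vG_t$ on $T\hM/T\hcF$ is the linear holonomy. It is a similarity, of ratio $e^{a_t(v)}$ say, and
\[
a_t=\int_0^t a\circ G_s\,ds
\]
for a smooth function $a$ with $a\circ\iota=-a$. As $G_t$ preserves $\ell$, its Jacobian with respect to $m$ is $e^{qa_t}$. For an invariant probability measure $\mu$ we put $\lambda^\tr(\mu)=\int a\,d\mu$. Then $a_t(v)/t\to\lambda^\tr(\mu)$ for every $v\in\B(\mu)$, so this agrees with the previous definition when $\mu$ is ergodic.

The letters $C$ and $c$ denote positive constants whose values may change from line to line.

\subsection{Hyperbolicity inside the leaves}\label{hyp}

Facts (H1)--(H3) below are the classical theory of geodesic flows in pinched negative curvature \cite{AS,Ba}. For foliations, see \cite[Section 3]{Al} and \cite[Sections 2--4]{BGM}.

\paragraph{Invariant foliations --}
\begin{itemize}
\item[(H1)] There is a continuous invariant splitting $T\hcF=E^s\oplus\R X\oplus E^u$, and there are $C_0\geq1$, $\kappa>0$ such that $\|DG_t|_{E^s}\|$ and $\|DG_{-t}|_{E^u}\|$ are at most $C_0e^{-\kappa t}$ for $t\geq0$. The bundles $E^s$, $E^u$, $E^{cs}=E^s\oplus\R X$, $E^{cu}=E^u\oplus\R X$ are tangent to foliations $\W^s,\W^u,\W^{cs},\W^{cu}$ of $\hM$, whose plaques are smooth and vary continuously in the $C^1$ topology. The flip exchanges $\W^s$ and $\W^u$.
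\item[(H2)] Each center-unstable leaf in $\hL$ projects onto $L$. In the unit tangent bundle of the universal cover of $L$, each unstable leaf meets all the center-stable leaves but one, each in a single point.
\end{itemize}
We write $d^u$ and $\Leb^u$ for the distance and the volume in unstable leaves, and $W^u_r(v)$ for the open ball of radius $r$ in $W^u(v)$. For fixed $r$, the volumes of these balls are bounded away from $0$ and $\infty$.

\paragraph{Boxes --} Take a small smooth transversal $y\mapsto v_y$ to $\hcF$. Parametrize $W^s_{loc}(v_y)$ and $W^u_{loc}(v_y)$ by variables $\xi$ and $\eta$ in a cube of $\R^{p-1}$, continuously in $y$ for the $C^1$ topology. The center-unstable plaque through the point $\xi$ and the center-stable plaque through the point $\eta$ meet in an orbit segment. These segments, labelled by $(\xi,\eta,y)$, fill an open set that we call a \emph{box}.

Choosing an origin of time on each segment gives coordinates $(\xi,\eta,y,t)$. The origins can be chosen so that the unstable plaques are the sets where only $\eta$ varies. They can also be chosen so that the stable plaques are the sets where only $\xi$ varies. In a box, an invariant measure $\mu$ has the form $\bar\mu\otimes dt$, where the measure $\bar\mu$ on the labels $(\xi,\eta,y)$ does not depend on this choice.
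\begin{itemize}
\item[(H3)] Inside a leaf of $\hcF$, the center-stable holonomies between unstable leaves preserve null sets. In a box, the Liouville measure of the plaque of $\hcF$ through $v_y$ is $k(\xi,\eta,y)\,d\xi\,d\eta\,dt$, with $k$ positive and continuous.
\end{itemize}
Continuity in $y$ is read off the usual formula for $k$. Up to continuous factors coming from the parametrizations and from the angle between $E^s$ and $E^u$, it is the product of two holonomy Jacobians. These are uniform limits of ratios of unstable, respectively stable, Jacobians of the flow.

The next lemma applies in particular to basins and to their complements.

\begin{lemma}\label{null}
Let $B$ be a $\W^{cs}$-saturated Borel set and $\hL$ a leaf of $\hcF$. If $B$ is $\Leb^u$-null in one unstable leaf of $\hL$, then it is so in all of them. This happens if and only if $\ell(B\cap\hL)=0$.
\end{lemma}

\begin{proof}
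By (H2), center-stable holonomy identifies any two unstable leaves in the cover, up to one point in each. Now apply (H3) and Fubini's theorem.
\end{proof}

\subsection{Two elementary estimates}

\paragraph{Distortion --} Let $\Jac^uG_t$ be the Jacobian of $G_t$ along $E^u$.

\begin{lemma}\label{dist}
The function $\log\Jac^uG_1$ is H\"older continuous on $\hM$. For each $r>0$ there is $c_r>0$ such that, for every integer $n\geq0$:
\begin{enumerate}
\item if $E\subset W^u_r(G_nv)$ is a Borel set, then
\[
c_r\,\Leb^u(E)\leq \Jac^uG_n(v)\,\Leb^u(G_{-n}E)\leq c_r^{-1}\Leb^u(E);
\]
\item every compact subset $\Lambda$ of an unstable leaf contains finitely many points $v_i$ such that $d^u(G_nv_i,G_nv_j)\geq r$ for $i\neq j$ and
\[
\sum_i\frac1{\Jac^uG_n(v_i)}\geq c_r\,\Leb^u(\Lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subset T\hcF$ be a smooth subbundle complementary to $E^{cs}$. The bundle $DG_n(V)$ is $Ce^{-\kappa n}$-close to $E^u$, and it is $e^{Cn}$-Lipschitz for $n\geq1$. So the distance from $E^u(v)$ to $E^u(w)$ is at most $Ce^{-\kappa n}+e^{Cn}d(v,w)$. Optimizing in $n$ shows that $E^u$ is H\"older, and hence so is $\log\Jac^uG_1$.

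Item 1 follows by summing a geometric series along backward orbits. For item 2, take a maximal $r$-separated subset of $G_n\Lambda$. The balls of radius $r$ around its points cover $G_n\Lambda$, and item 1 applies to each of them.
\end{proof}

\paragraph{Distance to a plaque --} Let $\W$ be $\hcF$ or $\W^{cu}$, and let $w=\exp_v\zeta$. Since $T\W$ is continuous and $\hM$ is compact, we have, uniformly as $|\zeta|\to0$ and for fixed $t$,
\begin{equation}\label{first}
d\big(G_tv,\W_{loc}(G_tw)\big)=\big|DG_t\zeta \bmod T\W\big|+o(|\zeta|).
\end{equation}
Indeed, in the exponential chart at $G_tv$ the plaque passes through a point $DG_t\zeta+O(|\zeta|^2)$, near which its tangent spaces are close to $T_{G_tv}\W$.

For nearby points put $d^\tr(v,w)=d(v,\hcF_{loc}(w))$. Given $t$ and $\delta>0$, whenever $d(v,w)$ is small enough we have
\begin{equation}\label{transverse}
d^\tr(G_tv,G_tw)\leq e^{a_t(v)+\delta}\,d^\tr(v,w).
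\end{equation}
To see this, replace $w$ by the point of its plaque nearest to $v$, which changes neither side. Then $|\zeta|=d^\tr(v,w)$, and \eqref{first} applies.

\section{Transverse contraction in minimal sets}\label{contraction}

The aim of this section is the following result.

\begin{maintheorem}\label{negative}
Suppose that $\F$ has no transverse invariant measure. Then every nonempty compact $\hcF$-saturated set $K$ carries an ergodic measure $\mu$ with $\lambda^\tr(\mu)<0$, whose basin has positive volume in some unstable leaf contained in $K$.
\end{maintheorem}

\subsection{Regular measures}\label{reg}

\paragraph{Definition --} A probability measure on $\hM$ is \emph{$R$-regular} if, in foliated charts of $\hcF$ with transverse coordinate $y$, it reads $f\,d\ell\,dy$, where $f$ is positive and continuous and $\log f$ is $R$-Lipschitz along unstable plaques. A change of chart multiplies $f$ by a function of $y$, so the condition is intrinsic. The normalized volume is $R$-regular for some $R$.

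Convex combinations of $R$-regular measures are $R$-regular. Since $G_t$ preserves $\ell$, pushing forward by $G_t$ replaces $f$ by $f\circ G_{-t}$ times a function of $y$. Hence, for $t\geq0$,
\begin{equation}\label{push}
\nu\text{ is $R$-regular}\quad\Longrightarrow\quad (G_t)_*\nu\text{ is $C_0e^{-\kappa t}R$-regular.}
\end{equation}

\paragraph{Invariant limits --} Let $\RR(R)$ be the weak$^*$ closure of the set of $R$-regular measures. Let $\UU$ be the set of invariant measures which belong to $\RR(R)$ for every $R>0$. These sets are compact and convex. The elements of $\UU$ are Gibbs $u$-states, but the next lemma is all that we need to know about them.

\begin{lemma}\label{ustates}
\begin{enumerate}
\item If $\nu_n\in\RR(R)$ and $t_n\to\infty$, then every accumulation point of $\frac1{t_n}\int_0^{t_n}(G_s)_*\nu_n\,ds$ belongs to $\UU$.
\item If $\mu\in\UU$, then in every box $k^{-1}\bar\mu$ is the product of $d\eta$ with a measure in the variables $(\xi,y)$.
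\end{enumerate}
\end{lemma}

\begin{proof}
An accumulation point is invariant, and it does not change if a bounded interval of times is discarded. So item 1 follows from \eqref{push}.

For item 2, use coordinates in which only $\eta$ varies along unstable plaques. Let $\psi\geq0$ be continuous and let $\psi'$ be a translate of $\psi$ in the variable $\eta$, both with compact support in the box. If $\nu$ is $R$-regular, then $k^{-1}\nu=f\,d\xi\,d\eta\,dy\,dt$ by (H3), so
\[
\int\psi'k^{-1}\,d\nu\leq e^{CR}\int\psi\,k^{-1}\,d\nu,
\]
where $C$ bounds the diameters of the plaques. This inequality passes to $\RR(R)$. Letting $R\to0$ and exchanging $\psi$ and $\psi'$, we see that $k^{-1}\mu$ is invariant under translations in $\eta$.
\end{proof}

\subsection{Concentrating the volume: proof of Theorem \ref{negative}}\label{proofB}

\paragraph{The main estimate --} For a regular measure $\tau$, let $J^\tau_t$ be the Jacobian of $G_t$ with respect to $\tau$. Thus $\int(\psi\circ G_t)J_t^\tau\,d\tau=\int\psi\,d\tau$ for every continuous $\psi$. The following proposition is proved in \S\ref{proofprop}.

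\begin{proposition}\label{decay}
Suppose that $\F$ has no transverse invariant measure. For every $R$ there are $C,\eps>0$ such that every $\iota$-invariant $R$-regular measure $\tau$ satisfies
\[
\int\sqrt{J^\tau_t}\,d\tau\leq Ce^{-\eps t}\qquad\text{for all }t\geq0.
\]
\end{proposition}

\paragraph{The weights --} Let $\rho=d(\cdot,K)$. For $r>0$, let $\tau_r$ be the probability measure proportional to $(\rho+r)^{-q}\,m$. It is $\iota$-invariant.

Every unit vector tangent to $\hcF$ extends to a vector field tangent to $\hcF$ with uniformly bounded $C^1$ norm. The flow of this field preserves $K$, so in time $s$ it changes $\rho$ by a factor at most $e^{C|s|}$. Therefore $\log(\rho+r)$ is $C$-Lipschitz along the leaves, and \emph{the measures $\tau_r$ are $R$-regular with $R$ independent of $r$}.

Since $K$ contains a plaque of codimension $q$, the function $\rho^{-q}$ is not $m$-integrable. Hence the mass of $\tau_r$ outside any neighbourhood of $K$ tends to $0$ with $r$. Let $\tau\in\RR(R)$ be an accumulation point of $\tau_r$ as $r\to0$. It is carried by $K$.

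\paragraph{Passing to the limit --} Write $x^-=\max(-x,0)$. Fix $t\geq0$ and $\delta>0$. Apply \eqref{transverse} to a point $v$ close to $K$ and to a point $w\in K$ nearest to $v$. As $K$ is saturated, this shows that $\rho\circ G_t\leq e^{a_t+\delta}\rho$ in a neighbourhood of $K$. In that neighbourhood, for every $r$,
\[
J_t^{\tau_r}=e^{qa_t}\left(\frac{\rho+r}{\rho\circ G_t+r}\right)^q
\geq e^{qa_t}\,e^{-q(\max(a_t,0)+\delta)}=e^{-qa_t^--q\delta}.
\]
Insert this in Proposition \ref{decay}, let $r\to0$, and then let $\delta\to0$. We obtain $\int e^{-qa_t^-/2}\,d\tau\leq Ce^{-\eps t}$, and Jensen's inequality gives
\begin{equation}\label{negpart}
\liminf_{t\to\infty}\frac1t\int a_t^-\,d\tau\geq\frac{2\eps}q.
\end{equation}

\paragraph{The ergodic measure --} Let $\mu_0$ be an accumulation point of $\frac1t\int_0^t(G_s)_*\tau\,ds$ as $t\to\infty$. It is carried by $K$, and it belongs to $\UU$ by Lemma \ref{ustates}. For $T>0$, the function $a_t$ differs from $\frac1T\int_0^ta_T\circ G_s\,ds$ by at most $T\|a\|_\infty$, so
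\[
a_t^-\leq\frac1T\int_0^ta_T^-\circ G_s\,ds+T\|a\|_\infty.
\]
By \eqref{negpart}, $\int (a_T/T)^-\,d\mu_0\geq2\eps/q$ for every $T$. By Birkhoff's theorem and dominated convergence, $\lim a_T/T$ is negative on a set of positive $\mu_0$-measure.

Let $Z$ be the set of $v\in K$ whose forward and backward time averages converge to the same ergodic measure $\mu_v$, with $\lambda^\tr(\mu_v)<0$. This set is invariant, and $\mu_0(Z)>0$ by ergodic decomposition. By item 2 of Lemma \ref{ustates} and (H3), $Z$ has positive volume in some unstable leaf $W$. All the points of $Z\cap W$ have the same backward averages, and hence define the same measure $\mu=\mu_v$. They lie in its basin, which proves Theorem \ref{negative}.\qed

\subsection{Proof of Proposition \ref{decay}}\label{proofprop}

\paragraph{Separating the future from the past --} The hypothesis on $\F$ enters only through the next lemma.

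\begin{lemma}\label{disjoint}
If $\F$ has no transverse invariant measure, then $\UU\cap\iota_*\UU=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ belongs to both sets. By Lemma \ref{ustates}, in every box $k^{-1}\bar\mu$ is invariant under translations in $\eta$. By the same argument with stable plaques, it is invariant under translations in $\xi$. So $k^{-1}\bar\mu=d\xi\,d\eta\,d\sigma(y)$ for some measure $\sigma$, that is, $d\mu=d\ell\,d\sigma(y)$. The local measures $\sigma$ are determined by $\mu$ and $\ell$, so they agree under changes of chart. They form a nonzero transverse invariant measure.
\end{proof}

The Hahn--Banach theorem now gives a continuous function $\psi$, which we may take smooth, whose maximal integral over $\UU$ is less than its minimal integral over $\iota_*\UU$. A large multiple $\phi$ of $\psi-\psi\circ\iota$ then satisfies
\[
\phi\circ\iota=-\phi,\qquad \int\phi\,d\mu\leq-2\quad\text{for all }\mu\in\UU.
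\]
Put $R'=C_0R+1$. By item 1 of Lemma \ref{ustates}, there is $T>0$ such that the function $\phi_T=\frac1T\int_0^T\phi\circ G_s\,ds$ satisfies
\begin{equation}\label{drift}
\int\phi_T\,d\nu\leq-1\qquad\text{for every $R'$-regular measure }\nu.
\end{equation}

\paragraph{A differential inequality --} Choose $\eps>0$ with $\eps\,C_0\|d\phi_T\|_\infty\leq\kappa$. Set
\[
S_t=\int_0^t\phi_T\circ G_s\,ds,\qquad I(t)=\int e^{\eps S_t}\,d\tau,\qquad \nu_t=\frac{(G_t)_*\big(e^{\eps S_t}\tau\big)}{I(t)}.
\]
The density of the probability measure $\nu_t$ with respect to $(G_t)_*\tau$ is proportional to $\exp\big(\eps\int_0^t\phi_T\circ G_{-s}\,ds\big)$. By (H1) and the choice of $\eps$, its logarithm is $1$-Lipschitz along unstable leaves. With \eqref{push}, this shows that $\nu_t$ is $R'$-regular for all $t\geq0$. Hence, by \eqref{drift},
\[
I'(t)=\eps\,I(t)\int\phi_T\,d\nu_t\leq-\eps\,I(t),
\]
and $I(t)\leq e^{-\eps t}$. The function $\Phi_t=\int_0^t\phi\circ G_s\,ds$ differs from $S_t$ by at most $T\|\phi\|_\infty$. Therefore
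\begin{equation}\label{moment}
\int e^{\eps\Phi_t}\,d\tau\leq Ce^{-\eps t},
\end{equation}
with $C$ and $\eps$ independent of $\tau$.

\paragraph{Reversing time --} Since $\phi$ is odd, $\Phi_t\circ\iota\circ G_t=-\Phi_t$. Changing variables, and using that $\tau$ is $\iota$-invariant, we get
\begin{equation}\label{reversal}
\int e^{-\eps\Phi_t}J_t^\tau\,d\tau=\int e^{\eps\Phi_t\circ\iota}\,d\tau=\int e^{\eps\Phi_t}\,d\tau.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{reversal} and \eqref{moment},
\[
\int\sqrt{J_t^\tau}\,d\tau\leq\left(\int e^{\eps\Phi_t}\,d\tau\right)^{1/2}\left(\int e^{-\eps\Phi_t}J^\tau_t\,d\tau\right)^{1/2}\leq Ce^{-\eps t}.
\]
This proves Proposition \ref{decay}.\qed

\section{Basins and finiteness}\label{basins}

Say that a $G_t$-invariant Borel set $B$ is \emph{thick at} $v$ if there are $R,c>0$ such that
\[
\Leb^u\big(B\cap W^u_R(w)\big)\geq c\qquad\text{for all $w$ in a neighbourhood of $v$.}
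\]
The set of points at which $B$ is thick is open and $G_t$-invariant. It is also $\W^u$-saturated, because $\W^u$ is continuous and $R$ may be increased. Thus it is $\W^{cu}$-saturated.

\subsection{From one leaf to its neighbours}

\begin{proposition}\label{thick}
Let $\mu$ be an invariant probability measure with $\lambda^\tr(\mu)<0$. If $\B(\mu)$ has positive volume in an unstable leaf $W$, then it is thick at every point of $W$.
\end{proposition}

\paragraph{Shadowing --} We first show that a transversally contracting orbit is followed by an orbit in every nearby unstable leaf.

\begin{lemma}\label{shadow}
Given $A,\gamma>0$, there are $\delta_0,C>0$ and $\theta\in(0,1)$ with the following property. Suppose that $a_t(v)\leq A-\gamma t$ for all $t\geq0$, and that $\delta=d(v,w)<\delta_0$. Then there are $z\in W^u(w)$ and $s\in\R$ such that
\[
d^u(w,z)+|s|\leq C\delta,\qquad d(G_tv,G_{t+s}z)\leq C\delta\,\theta^t\quad\text{for all }t\geq0.
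\]
\end{lemma}

\begin{proof}
Choose $T$ such that $DG_T$ has norm at most $1/4$ on $T\hcF/E^{cu}$. Put $v_n=G_{nT}v$ and $w_0=w$. Let $w_{n+1}$ be a point nearest to $v_{n+1}$ in the center-unstable plaque of $G_Tw_n$. Write $d_n=d(v_n,w_n)$ and $d_n^\tr=d^\tr(v_n,w_n)$. As long as $d_n$ stays below a fixed threshold,
\[
d^\tr_{n+1}\leq e^{a_T(v_n)+\gamma T/2}\,d^\tr_n,\qquad d_{n+1}\leq\tfrac12d_n+Cd_n^\tr.
\]
The first inequality is \eqref{transverse}, because $w_{n+1}$ and $G_Tw_n$ lie in the same plaque of $\hcF$. For the second, split $\exp_{v_n}^{-1}w_n$ into a vector tangent to $\hcF$, of norm at most $d_n$, and a normal vector, of norm $d_n^\tr+o(d_n)$. Then apply \eqref{first} to $\W^{cu}$.

It follows that $d_n^\tr\leq e^{A-\gamma nT/2}\delta$, and then that $d_n\leq C\delta\,\theta^{nT}$ for some $\theta\in(0,1)$. If $\delta_0$ is small the threshold is never reached, so these bounds hold for all $n$.

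The center-unstable distance from $w_{n+1}$ to $G_Tw_n$ is at most $Cd_n$, and the maps $G_{-t}$, $t\geq0$, are uniformly Lipschitz along $\W^{cu}$. Hence $G_{-nT}w_n$ converges in $W^{cu}(w)$ to a point $z'$, and the center-unstable distance from $G_{nT}z'$ to $w_n$ is at most $C\sum_{j\geq n}d_j\leq C\delta\,\theta^{nT}$. It remains to write $z'=G_sz$ with $z\in W^u_{loc}(w)$.
\end{proof}

\paragraph{Proof of Proposition \ref{thick} --} Fix $r>0$ so small that $d\geq d^u/2$ whenever $d^u\leq r$, and let $\eps=r/16$. Put $\gamma=-\lambda^\tr(\mu)/2$. For $A$ large there is a compact set $\Lambda\subset\B(\mu)\cap W$ of positive volume on which $a_t\leq A-\gamma t$ for all $t\geq0$. We may take its $d^u$-diameter as small as we like, in particular less than $r$. It suffices to prove thickness at one point $v_0\in\Lambda$.

Let $w$ be close to $v_0$. Call a point $z$ of the closed ball $\overline{W^u_\eps(w)}$ a \emph{partner} of $v\in\Lambda$ if, for some $|s|\leq\eps$,
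\[
d(G_tv,G_{t+s}z)\leq\eps\,\theta^t\qquad\text{for all }t\geq0.
\]
By Lemma \ref{shadow}, if $\Lambda$ and $d(v_0,w)$ are small enough, every $v\in\Lambda$ has a partner. The set $\Lambda'$ of all partners of points of $\Lambda$ is compact and contained in $\B(\mu)$. If $z$ is a partner of $v$, then for all $t,n\geq0$
\begin{equation}\label{partner}
d(G_tv,G_tz)\leq2\eps,\qquad \Jac^uG_n(z)\leq C\,\Jac^uG_n(v),
\end{equation}
the second bound coming from the H\"older continuity in Lemma \ref{dist}.

Fix $n$, take the points $v_i\in\Lambda$ given by item 2 of Lemma \ref{dist}, and choose partners $z_i$. For $i\neq j$ there is a time $t\in[0,n]$ at which $d^u(G_tv_i,G_tv_j)=r$. At this time $d(G_tz_i,G_tz_j)\geq r/2-4\eps=r/4$. By (H1), $d^u(G_nz_i,G_nz_j)\geq r/(4C_0)$. So, with $r'=r/(8C_0)$, the sets
\[
G_{-n}\big(W^u_{r'}(G_nz_i)\big)
\]
are pairwise disjoint. They lie in the $re^{-\kappa n}$-neighbourhood of $\Lambda'$ in $W^u(w)$. By Lemma \ref{dist} and \eqref{partner}, their total volume is at least $c\,\Leb^u(\Lambda)$, with $c$ independent of $n$ and $w$. Letting $n\to\infty$ gives $\Leb^u(\Lambda')\geq c\,\Leb^u(\Lambda)$, as required.\qed

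\subsection{Proof of Theorem \ref{main}}

\paragraph{A zero--one law --} The same counting turns thickness into full measure.

\begin{lemma}\label{full}
An invariant Borel set $B$ which is thick at every point of $\hM$ has full volume in every unstable leaf.
\end{lemma}

\begin{proof}
By compactness, the same $R$ and $c$ work for all $w\in\hM$. Let $\Lambda$ be a compact subset of an unstable leaf, disjoint from $B$. Take the points $v_i$ given by item 2 of Lemma \ref{dist} with $r=2R$. The sets $G_{-n}\big(B\cap W^u_R(G_nv_i)\big)$ are pairwise disjoint, and their total volume is at least $c'\,\Leb^u(\Lambda)$, with $c'>0$ independent of $n$. They avoid $\Lambda$ and lie in its $C_0Re^{-\kappa n}$-neighbourhood, so their total volume tends to $0$. Hence $\Leb^u(\Lambda)=0$.
\end{proof}

\paragraph{Finitely many basins suffice --} Suppose that $\F$ has no transverse invariant measure. For each minimal set $K$ of $\hcF$, let $\mu_K$ be a measure given by Theorem \ref{negative}, and let $O_K$ be the open set where $\B(\mu_K)$ is thick. By Lemma \ref{null}, there is a leaf $\hL\subset K$ such that $\B(\mu_K)$ has positive volume in every unstable leaf of $\hL$. By Proposition \ref{thick}, $\hL\subset O_K$. The fibers of $\hM\to M$ being compact, $O_K$ contains all the fibers over some neighbourhood $U$ of a point of $L$.

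Now let $w\in\hM$, and let $K$ be a minimal set in the closure of its leaf. The corresponding leaf of $\F$ meets $U$, so $W^{cu}(w)$ meets $O_K$ by (H2). Since $O_K$ is $\W^{cu}$-saturated, $w\in O_K$.

The sets $O_K$ therefore cover $\hM$. Extract a finite subcover $O_{K_1},\dots,O_{K_N}$ and write $\mu_i=\mu_{K_i}$. The set $B=\bigcup_i\B(\mu_i)$ is thick everywhere. By Lemmas \ref{full} and \ref{null}, it has full Liouville measure in every leaf of $\hcF$. By Fubini's theorem, it has full Lebesgue measure in $\hM$.

\paragraph{Conclusion --} Every leaf which meets the nonempty open set $O_{K_i}$ meets $\B(\mu_i)$ in a set of positive Liouville measure. By Fubini's theorem again, $m(\B(\mu_i))>0$, so $\mu_i$ is an SRB measure. The basin of any SRB measure meets $B$, so there are no others.

Every minimal set $K$ contains a leaf, and hence a point of some $\B(\mu_i)$. Then $\mu_i$ is carried by $K\cap K_i$, which forces $K=K_i$. Thus $K_1,\dots,K_N$ are all the minimal sets. As they are disjoint, $\mu_i$ is the only SRB measure carried by $K_i$. This is the second alternative of Theorem \ref{main}.

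Finally, the two alternatives are incompatible. A transverse invariant measure, multiplied by $\ell$, gives a finite measure invariant under $G_t$ and $\iota$, for which $a$ has integral $0$. By Birkhoff's theorem, $\lim a_t/t$ cannot then be negative $\ell$-almost everywhere in every leaf.\qed

\begin{rem}
Suppose that there is no transverse invariant measure. An invariant probability measure with absolutely continuous conditional measures on unstable plaques gives full mass to $B$, by Lemma \ref{full}. It is therefore a convex combination of the $\mu_i$. In particular every Gibbs $u$-state has negative transverse exponent, which is \cite[Theorem D]{AY}.
\end{rem}

\end{document}
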